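\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sph}{\mathsf{s}}
\newcommand{\dsk}{\mathsf{d}}
\newcommand{\ser}[1]{#1\langle\!\langle\xi\rangle\!\rangle}

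\title{Undecidability of coherence for finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In homotopy type theory, a group $G$ acts on a type through a map $\B G\to\Univ$. Such a map packages infinitely many coherence conditions, and the known examples on untruncated types often rest on special constructions. One could hope for a general method, at least when the group and the space are both finite. We show that there is none. For every nontrivial finite group $G$, such as $\Z/2$ or the quaternion group, no algorithm decides whether an action of $G$ up to homotopy on a finite simply connected complex of dimension at most $21$ can be made coherent. The positive instances of this problem, which goes back to Cooke, are not even recursively enumerable. It follows that every recursively axiomatized extension of homotopy type theory which is sound for spaces misses some coherent action that exists classically. We also obtain a single homotopy action which can be made coherent but has no computable realization. The proofs rest on a translation between coherent actions and solutions of equations in noncommutative power series.
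\end{abstract}

\section{Introduction}
An action of a group $G$ cannot be transported along a homotopy equivalence. What survives is a \emph{homotopy action}, that is, a homomorphism from $G$ to the group of homotopy classes of self-equivalences. In 1978, Cooke~\cite{cooke} asked which homotopy actions come from true actions. He showed that this happens exactly when the action can be made \emph{coherent}: the homotopies witnessing the group law have to be related by higher homotopies, and so on in every dimension. This leads to an obstruction theory, later extended to diagrams and to Bredon actions~\cite{dks,blanc-sen}. A nontrivial finite group has cohomology in arbitrarily high degrees, so that there are infinitely many obstructions to consider, even when the space is a finite complex.

\paragraph{Coherent actions in homotopy type theory.}
The question cannot be avoided in homotopy type theory~\cite{hottbook}, where all constructions are homotopy invariant and an action is a family of types $\B G\to\Univ$. Mimram and Oleon~\cite{mo} construct the action of the quaternion group $Q$ on the $3$-sphere from the hypercubical manifold $K$, by computing the fiber of a map $K\to\B Q$. They then obtain approximations $K^n$ of $\B Q$, corresponding to the manifolds $S^{4n-1}/Q$, and they expect their method to apply much more widely. The delooping of the $3$-sphere, which they single out as a goal, has since been constructed by Yang~\cite{yang}. In both cases, a finite description produces all the coherences at once. We ask whether this is always possible: can every homotopy action of a finite group on a finite complex which is classically coherent be made coherent in type theory? And can one tell when such an action is coherent?

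\paragraph{Undecidability of coherence.}
We answer both questions negatively. For \emph{every} nontrivial finite group $G$, we prove the following about its homotopy actions on finite simply connected complexes of dimension at most~$21$.
\begin{enumerate}[(A)]
\item Those which can be made coherent do not form a recursively enumerable set. In particular, Cooke's problem is undecidable (Theorem~\ref{thm:undecidable}).
\item One of them can be made coherent, but is not realized by any computable simplicial $G$-set (Theorem~\ref{thm:noncomputable}).
\item For any recursively axiomatized extension of homotopy type theory which is valid in simplicial sets, one of them can be made coherent, but not provably so in that theory (Theorem~\ref{thm:hott}).
\end{enumerate}
For the quaternion group, we deduce that there is a fixed finite complex $X$ for which it is undecidable whether a family over some $K^n$ with fiber $X$ extends to $\B Q$.

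Simple connectivity rules out the usual source of undecidability in topology, and makes all homotopy groups computable~\cite{brown57}. The closest results known to us are those of Anick~\cite{anick} on the rational homotopy of finite complexes, and of \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner~\cite{ckmvw} on the extension of maps. Both are reductions from Hilbert's tenth problem. In the extension problem, a positive instance always has a finite witness. The phenomenon here is of a different kind: it comes from the infinite number of coherences, and positive instances have no finite witnesses in general.

\paragraph{Actions as power series.}
The fixed points of an action on a simply connected space need not be simply connected. In our examples they have a free fundamental group, and their cells are attached by means of elements of its completed group ring, which are noncommutative power series. The top cell can be attached when these series satisfy a prescribed system of equations. Conversely, we show that any coherent action refining the same homotopy action produces a solution of the system modulo a prime $p$ dividing the order of $G$.

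Several ingredients are borrowed. Puppe~\cite{puppe} viewed equivariant cohomology as a deformation of ordinary cohomology. Rigidifying an algebra by adding generators is inspired by the frames of Jelisiejew~\cite{jelisiejew}. Our power series are extracted from a twisting cochain in the sense of Brown~\cite{brown59} and Chen~\cite{chen}. The construction of the actions is in the spirit of the converse to Smith theory~\cite{jones} and of the homological localization of modules~\cite{bousfield}.

\paragraph{Plan of the paper.}
We fix the definitions concerning actions in Section~\ref{sec:actions}, and introduce an undecidable class of equations in Section~\ref{sec:series}. In Section~\ref{sec:encoding} we define what it means for a homotopy action to encode a system, and build an action from a solution. The converse passage, which is the heart of the paper, is in Section~\ref{sec:extraction}. We deduce the theorems in Section~\ref{sec:main} and conclude in Section~\ref{sec:conclusion}. All proofs take place in classical mathematics.

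\section{Homotopy actions and their realizations}
\label{sec:actions}
Throughout, $G$ is a nontrivial finite group and $C\subseteq G$ is a subgroup of prime order $p$, with generator $c$. Cohomology has integer coefficients unless stated otherwise.

\subsection{Realizations}
Let $\Aut(X)$ be the monoid of self-equivalences of $X$. A \emph{homotopy action} is a homomorphism $h:G\to\pi_0\Aut(X)$. A \emph{realization} of $h$ is a $G$-space $X'$ with an equivalence $X\simeq X'$ under which each $g$ acts as $h(g)$ up to homotopy. By~\cite{cooke}, a realization exists if and only if some pointed map $\B G\to\B\Aut(X)$ induces $h$ on fundamental groups. A realization is \emph{computable} when $X'$ is a simplicial set whose simplices form a decidable set, and whose simplicial operators and $G$-action are computable.

An \emph{instance} is a pair $(X,h)$ where $X$ is a finite simply connected simplicial complex of dimension at most $21$, and $h$ is a homotopy action given by simplicial maps $h_g:\tilde X\to X$ on a subdivision $\tilde X$ of $X$. By simplicial approximation, homotopies between maps of finite complexes can be found by search when they exist. The set of instances is therefore recursively enumerable.

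\subsection{Actions in homotopy type theory}
As usual, we translate a given finite complex into a higher inductive type with one constructor for each cell, and a simplicial map into a function defined by recursion. Let $\lambda:\tilde X\to X$ be a simplicial approximation of the identity. From an instance we can then compute the proposition
\[
\mathrm{Coh}(X,h)\ :=\ \Big\|\,\Sigma(\phi:\B G\to\Univ).\ \Sigma(q:\phi(\star)\simeq X).\ \Pi(g:G).\ \big\|q\,\phi_g\,q^{-1}\lambda=h_g\big\|\,\Big\|
\]
where $\phi_g$ is transport along the loop $g$ and $\|-\|$ is propositional truncation. In the simplicial model~\cite{kl}, the component of $X$ in the universe is $\B\Aut(X)$ by univalence. Hence $\mathrm{Coh}(X,h)$ holds in this model if and only if $h$ is realizable.

\section{Equations in noncommutative power series}
\label{sec:series}
For $k=\Z$ or $\Fp$, we write $\ser{k}$ for the ring of formal power series in noncommuting variables $\xi_1,\dots,\xi_n$, and $\varepsilon(y)$ for the constant term of a series $y$. The empty word is written~$1$.

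\begin{definition}
A \emph{system} consists of integers $s\geq n\geq2$ and finitely many equations
\[
\sum_{0\leq i,j\leq s}c_{ij}\,y_iy_j=0
\]
with integer coefficients. A \emph{solution over $k$} is a family $y_0,\dots,y_s$ in $\ser{k}$ which satisfies the equations, with $y_0=1$, with $y_j=\xi_j$ for $1\leq j\leq n$, and with $\varepsilon(y_j)=0$ for all $j\geq1$.
\end{definition}

We will use systems to express the word problem for monoids, in the following classical form.

\begin{lemma}[Post, Kleene]
\label{lem:post}
There are a finite monoid presentation, with congruence $\sim$, and words $u_0\not\sim u_1$ whose classes cannot be separated by a decidable set. In particular, $\not\sim$ is not recursively enumerable.
\end{lemma}
\begin{proof}
There is a deterministic Turing machine for which the inputs with output $0$ and those with output $1$ cannot be separated by a decidable set~\cite[\S61]{kleene}. Apply Post's construction~\cite{post}, with one final word $u_b$ for each output $b$. By determinism, two configurations are congruent exactly when their computations meet. Thus $u_0\not\sim u_1$, and an initial configuration is congruent to $u_b$ exactly when the output is $b$. The last claim follows because $\sim$ is recursively enumerable and undecidable.
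\end{proof}

\begin{lemma}
\label{lem:systems}
From a finite monoid presentation on a nonempty alphabet $\Sigma$ and two words $u_0,u_1$, one can compute a finite set of systems with the following properties.
\begin{enumerate}[(i)]
\item If $u_0\not\sim u_1$, one of these systems has a solution over $\Z$.
\item From a solution over $\Fp$ of any of them, one can compute a function $\theta:\Sigma^*\to\Fp$ which is constant on congruence classes, with $\theta(u_0)=0$ and $\theta(u_1)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{\xi_1,\dots,\xi_n\}=\Sigma\sqcup\{\#\}$, and let $\ell$ bound the lengths of $\#u_0$, of $\#u_1$ and of both sides of all relations. We define one system for each function $f_0$ from words of length at most $\ell$ to $\{0,1\}$ such that $f_0(\#u_b)=b$ for $b=0,1$. Besides $y_0,\dots,y_n$, it has an unknown $y_u$ for each word $u$ of length at most $\ell$. Writing $F_u=f_0(u)+y_u$, its equations are
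\begin{align*}
F_u&=f_0(u)+\textstyle\sum_i\xi_iF_{u\xi_i}&&\text{for $|u|<\ell$,}\\
F_1&=f_0(1)+\textstyle\sum_iF_{\xi_i}\xi_i,\\
F_l&=F_r&&\text{for each relation $l=r$,}
\end{align*}
where the index of $F_1$ is the empty word. They have the required form, since $\xi_i=y_i$ and $y_0=1$.

Given a solution, let $f(w)$ be the coefficient of $w$ in $F_1$. The first equations say that $F_u=\sum_wf(uw)w$, so that $f$ extends $f_0$. The others then say that
\begin{equation}
\label{eq:f}
f(w\xi_i)=f(\xi_iw)\qquad\text{and}\qquad f(lw)=f(rw)
\end{equation}
for all words $w$. Conversely, any function $f$ extending $f_0$ and satisfying \eqref{eq:f} gives a solution.

For (ii), take $\theta(u)=f(\#u)$. It is constant on classes because, by \eqref{eq:f}, we can rotate any occurrence of $l$ to the front and replace it by $r$. For (i), let $f(w)=1$ if $w=w'\#w''$ with $w',w''\in\Sigma^*$ and $w''w'\sim u_1$, let $f(w)=0$ otherwise, and let $f_0$ be the restriction of $f$.
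\end{proof}

\section{Encoding a system by a homotopy action}
\label{sec:encoding}
We fix a system $S$ in this section and the next.

\subsection{A rigid algebra}
Let $U$ be the set of symbols $a_j,a'_j,b_j,b'_j$ for $0\leq j\leq s$. Let $U^+$ be a set of further symbols, with a two-to-one map $z\mapsto\bar z$ onto $U$. We call the elements of $\Gamma=U\sqcup U^+$ \emph{generators}, and its two-element subsets \emph{pairs}. The \emph{relations} are the following linear combinations of pairs, where pairs are written as products:
\begin{enumerate}[(R1)]
\item $a_ia'_j$ and $b_ib'_j$, for all $i,j$;
\item $b'_ia_0-b'_0a_i$, for all $i$;
\item $\sum c_{ij}\,b'_ia_j$, for each equation of $S$;
\item $zu$, for $z\in U^+$ and $u\in U$ with $u\neq\bar z$.
\end{enumerate}
Let $L$ be the group of integer-valued functions on pairs which vanish on all relations. Take a wedge of $4$-spheres $\hat e$ indexed by $e\in\Gamma$, and attach an $8$-cell along the sum of Whitehead products $\sum\omega(\{e,e'\})[\hat e,\hat e']$ for each $\omega$ in a basis of $L$. We call the resulting complex $N$.

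The group $H^4(N)$ has basis $\Gamma$, and $H^8(N)$ is the dual of $L$. With suitable orientations, $e^2=0$ and $ee'$ is evaluation at $\{e,e'\}$. The relations thus hold in $H^*(N)$. This ring is generated by $\Gamma$, because $L$ is a direct summand of the group of all functions on pairs. We write $E=H^*(N;\Fp)$.

A pair is \emph{free} when it occurs in no relation. Its indicator function then belongs to $L$, and defines a linear form on $E^8$ which we call the \emph{coefficient} of the pair. The pairs $zz'$ and $z\bar z$, for $z,z'\in U^+$, are free. So are the pairs $a_ib_j$, $b_ia'_j$ and $a'_ib'_j$. The graph of free pairs on $U$ therefore remains connected when any one vertex is removed.

The only purpose of $U^+$ is to make the following lemma true.

\begin{lemma}
\label{lem:rigid}
Let $\bE$ be a commutative $\Fp$-algebra with a multiplicative filtration $\Fil_0\subseteq\Fil_4\subseteq\Fil_8=\bE$ whose associated graded algebra is $E$. Any lifts of the generators to $\Fil_4$ can be modified by adding scalars so that all the relations hold in $\bE$.
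\end{lemma}
\begin{proof}
We use the same letter for a generator and its lift. For $u\neq\bar z$, the product $zu$ lies in $\Fil_4$, so it is the sum of a scalar and a linear combination $f(z,u)$ of generators. If also $u\neq\bar z'$, the equality $z'(zu)=z(z'u)$ gives
\begin{equation}
\label{eq:syzygy}
z'f(z,u)=zf(z',u)\qquad\text{in $E^8$.}
\end{equation}
For any generator $e\notin\{z,u\}$, there is $z'\notin\{z,e\}$ such that $\bar z'\neq u$ and $z'e$ is free: if $e\in U$, take one of the two elements above $e$, and otherwise take any such element of $U^+$. The coefficient of $z'e$ in \eqref{eq:syzygy} shows that $e$ does not occur in $f(z,u)$. Thus
\[
f(z,u)=\lambda(z,u)\,z+\kappa(z,u)\,u.
\]
The coefficient of $zz'$ in \eqref{eq:syzygy} shows that $\lambda(z,u)=\lambda_u$ does not depend on $z$. Similarly, if $uu'$ is a free pair in $U\setminus\{\bar z\}$, the equality $u'f(z,u)=uf(z,u')$ in $E^8$ gives $\kappa(z,u)=\kappa(z,u')$. By connectedness, $\kappa(z,u)=\kappa_z$ does not depend on $u$.

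Replace $u$ by $u-\lambda_u$ and $z$ by $z-\kappa_z$. Each product $zu$ with $u\neq\bar z$ is now a scalar, which is zero because $z'(zu)=z(z'u)$ and $z,z'$ are linearly independent. This proves (R4).

Let $q\in\Fil_4$ be the value of any other relation. Each of its monomials is a product of two distinct elements of $U$, so that $zq=0$ for all $z\in U^+$. Every generator forms a free pair with some $z$, so no generator occurs in $q$. Thus $q$ is a scalar, and $zq=0$ gives $q=0$.
\end{proof}

\subsection{Definition of the encoding}
Let $R$ be a wedge of $n$ circles, with trivial action of $G$. Let $R_G$ be obtained by filling each circle with $|G|$ disks, which $G$ permutes freely. This space is simply connected, and
\[
\pi:=H_2(R_G)=I^n
\]
where $I$ is the augmentation ideal of $\Z G$. Write $\pi^*$ for its dual. The sequence $0\to I\to\Z G\to\Z\to0$ and its dual show that $H^i(C;\pi)$ and $H^i(C;\pi^*)$ vanish for even $i>0$, and are isomorphic to $\Fp^n$ for odd $i$. A basis $\zeta_1,\dots,\zeta_n$ of $H^1(C;\pi)$ is given by the cocycle $c\mapsto c-1$ in each copy of $I$. By Tate duality and periodicity~\cite[Chapter VI]{brown82}, the cup product
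\begin{equation}
\label{eq:tate}
H^1(C;\pi^*)\times H^1(C;\pi)\to H^2(C;\Z)=\Fp
\end{equation}
is a perfect pairing. We regard $H^1(C;\pi)$ as a subgroup of $H^1(S^1;\pi)$, by restricting to the loop~$c$.

Consider an instance $(X,h)$ with a class $\mu\in H^{13}(X)$, subject to the following conditions.
\begin{enumerate}[(E1)]
\item We are given an isomorphism $H^{\ev}(X)\cong H^*(R_G\times N)$ of graded rings with $G$-action.
\item The group $H^{\od}(X)$ has trivial $G$-action and is free abelian with basis
\[
\mu,\qquad a_0\mu,\ b_0\mu,\ \dots,\ b_s\mu,\qquad b_0a_0\mu
\]
in degrees $13$, $17$ and $21$. Moreover $a'_0\mu=a_0\mu$, $b'_0\mu=b_0\mu$, and $a_j\mu=0$ for $j\geq1$.
\end{enumerate}
Let $T$ be the mapping torus of $h(c)$, on which $\pi=H_2(X)$ is a local system. By the Wang sequence, $\mu$ and $a_j$ extend uniquely to $T$, and the identity of $\pi$, seen in $H^2(X;\pi)$, extends uniquely to a class $\iota\in H^2(T;\pi)$. For $j\geq1$ we have $\iota\mu=0$ and $\mu a_j=0$ on $T$. The Massey product
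\[
\langle\iota,\mu,a_j\rangle\in H^{18}(T;\pi)=H^1(S^1;\pi)\otimes H^{17}(X)
\]
has no indeterminacy, because $H^{16}(T)=0$ and $H^{14}(T;\pi)=H^1(S^1;\pi)\mu$. Let $\gamma_j\in H^1(S^1;\pi)$ be its coordinate on $a_0\mu$. Our last condition is:
\begin{enumerate}[(E1),start=3]
\item The classes $\gamma_1,\dots,\gamma_n$ form a basis of $H^1(C;\pi)$.
\end{enumerate}

\begin{definition}
An instance \emph{encodes} $S$ if it satisfies (E1), (E2) and (E3) for some choice of the isomorphism and of $\mu$.
\end{definition}

Once these choices are made, the conditions can be checked by linear algebra on finite complexes. The relation ``$(X,h)$ encodes $S$'' is therefore recursively enumerable.

\subsection{From a solution to an action}
Suppose that $y_0,\dots,y_s$ is a solution of $S$ over $\Z$. We first build the space $W$ of fixed points, in three layers, and then make it simply connected. We refer to~\cite[Chapter X]{whitehead} for Whitehead products and to~\cite{bm} for their relative version.

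\paragraph{The coefficients.}
Every series can be written uniquely as $u=\varepsilon(u)+\sum_i\xi_i\,\partial_iu$. Let $A$ be the smallest subring of $\ser{\Z}$ which contains the $y_j$ and the $(1+\xi_i)^{\pm1}$, and is closed under the $\partial_i$. It is a countable subgroup of a product of copies of $\Z$, hence free abelian~\cite{specker}. By construction, the sequence
\begin{equation}
\label{eq:A}
0\longrightarrow A^n\xrightarrow{\ (u_i)\mapsto\sum\xi_iu_i\ }A\xrightarrow{\ \varepsilon\ }\Z\longrightarrow0
\end{equation}
is exact. We let the generator $g_i$ of the free group $\Phi=\pi_1(R)$ act on $A$ by left multiplication by $1+\xi_i$.

For $k\geq2$, wedge to $R$ one $k$-sphere for each element of a basis of $A$. This defines an additive map $\sph$ from $A$ to $\pi_k$. Then attach a $(k+1)$-cell along $g_i\cdot\sph(u)-\sph(g_iu)$ for each $i$ and each basis element $u$. The resulting space $P_k$ retracts onto $R$, and $\sph:A\to\pi_k(P_k)$ is $\Phi$-equivariant. If $V$ is a space containing $R$, any equivariant homomorphism $A\to\pi_k(V)$ is induced by a map $P_k\to V$ which is the identity on $R$. By \eqref{eq:A}, the homology of $(P_k,R)$ is $\Z$, concentrated in degree $k$, and $\sph(u)$ has class $\varepsilon(u)$.

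\paragraph{The first two layers.}
Let $W_0=(R\times N)\cup_RP_{13}$, and put $\alpha_j=\hat a_j+\hat a'_j$ and $\beta_j=\hat b_j+\hat b'_j$ in $\pi_4(W_0)$. These classes are fixed by $\Phi$, so that the homomorphisms $A\to\pi_{16}(W_0)$ given by
\[
f_*(u)=\sum_{j=0}^s[\alpha_j,\sph(uy_j)]\qquad\text{and}\qquad f_i(u)=[\beta_i,\sph(u)]\quad(0\leq i\leq s)
\]
are equivariant. For each $\nu\in\{*,0,\dots,s\}$, glue the mapping cylinder of the retraction $P_{16}\to R$ to $W_0$ along a map inducing $f_\nu$. We obtain a complex $W_1$ of dimension $18$, and classes $\dsk_\nu(u)\in\pi_{17}(W_1,W_0)$ with boundary $f_\nu(u)$. The homology of $(W_1,W_0)$ is free on the $\dsk_\nu(1)$, and $\dsk_\nu(u)$ is homologous to $\varepsilon(u)\dsk_\nu(1)$.

\paragraph{The top cell.}
Consider the sum of relative Whitehead products
\[
\psi=\sum_i[\beta_i,\dsk_*(y_i)]+\sum_{i,j}[\alpha_j,\dsk_i(y_iy_j)]\ \in\ \pi_{20}(W_1,W_0).
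\]
By the Jacobi identity, its boundary is
\[
\pm\sum_{i,j}\Big([\beta_i,[\alpha_j,\sph(y_iy_j)]]+[\alpha_j,[\beta_i,\sph(y_iy_j)]]\Big)=\pm\sum_{i,j}[[\beta_i,\alpha_j],\sph(y_iy_j)].
\]
Let $\omega$ be the $A$-valued function on pairs which takes the value $y_iy_j$ on $b_ia_j$, $b_ia'_j$, $b'_ia_j$ and $b'_ia'_j$, and is zero elsewhere. It vanishes on all the relations; for (R3), this is the assumption that $y$ is a solution. Its coordinates $\omega_u$ in our basis of $A$ therefore belong to $L$. The boundary of $\psi$ is, up to sign,
\[
\sum_u\Big[\sum_{\{e,e'\}}\omega_u(\{e,e'\})[\hat e,\hat e'],\ \sph(u)\Big]
\]
and each inner sum is zero in $\pi_7(N)$. Hence $\psi$ lifts to $\pi_{20}(W_1)$. We attach a $21$-cell along a lift to obtain $W$, on which $G$ acts trivially, and we define the $G$-complex
\[
X'=W\cup_{R\times N}(R_G\times N).
\]

\begin{proposition}
\label{prop:construction}
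If $S$ has a solution over $\Z$, it is encoded by a realizable instance.
\end{proposition}
\begin{proof}
The space $X'$ is simply connected. Its homology relative to $R_G\times N$ is free of ranks $1$, $s+2$ and $1$ in degrees $13$, $17$ and $21$, and zero otherwise. It is thus equivalent to a finite simplicial complex $X$ of dimension $21$~\cite[Proposition 4C.1 and Theorem 2C.5]{hatcher}, and we obtain a realizable instance $(X,h)$. Restriction to $R_G\times N$, which has dimension $10$, gives (E1). Restriction to $W$ is an isomorphism in degrees at least $13$, so that $G$ acts trivially on $H^{\od}(X)$.

\emph{Products.} Let $\mu$ be the class with $\mu(\sph(u))=\varepsilon(u)$. The disk $\dsk_\nu(1)$ is the image of the top cell of a simply connected complex, obtained by attaching a $17$-cell to a wedge of $4$-spheres and $13$-spheres along a sum of Whitehead products. Pulling back to this complex shows that, for $e\in H^4(W)$ and any class $m$ of degree $13$, possibly with local coefficients,
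\begin{equation}
\label{eq:cup}
(me)(\dsk_*(1))=\pm\sum_je(\alpha_j)\,m(\sph(y_j)),\qquad (me)(\dsk_i(1))=\pm e(\beta_i)\,m(\sph(1)).
\end{equation}
Thus $a_0\mu,b_0\mu,\dots,b_s\mu$ is, up to signs, the basis dual to the $\dsk_\nu(1)$, and the identities of (E2) hold.

In degree $21$, consider the map $W_1\to K(\Z,4)\times K(\Z,17)$ given by $b_0$ and $a_0\mu$. For dimension reasons it can be deformed into the wedge, with $W_0$ sent into $K(\Z,4)$. The group $\pi_{20}$ of the wedge, absolute or relative to $K(\Z,4)$, is infinite cyclic on the Whitehead product, and the image of $\psi$ in it is, up to sign, the value of $b_0a_0\mu$ on the top cell. This image is $\pm\sum_ib_0(\beta_i)\varepsilon(y_i)=\pm1$, which proves (E2).

\emph{Massey products.} The mapping torus $T$ of $c:X'\to X'$ contains $W\times S^1$, and restriction to it is an isomorphism on $H^{18}(-;\pi)$. The identity of $\pi$ is represented on $R_G$ by the cellular cochain $\varphi:(\Z G)^n\to I^n$ given by $g\mapsto g-1$ in each coordinate. The cochain $c\varphi-\varphi$ takes the value $1-c$ on each disk, in the corresponding coordinate. Since $H^2(W)=0$, it follows that $\iota$ restricts to $\pm\sum_ir_i\times\zeta_i$, where $r_1,\dots,r_n$ is the basis of $H^1(W)=H^1(R)$ dual to the circles. So $\langle\iota,\mu,a_j\rangle$ restricts to $\pm\sum_i\langle r_i,\mu,a_j\rangle\times\zeta_i$.

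Fix $1\leq i,j\leq n$, and consider the local system $\Z[\eta]/(\eta^2)$ on $W$ on which $g_k$ acts by $1+\delta_{ik}\eta$. Its cochains are pairs of integral cochains, with differential twisted by $r_i$. As $H^{14}(W)=0$, the class $\mu$ lifts to a class $\tilde\mu$ with these coefficients, and the definition of the Massey product gives $\tilde\mu a_j=\pm\eta\langle r_i,\mu,a_j\rangle$. By \eqref{eq:cup}, and since $y_j=\xi_j$, the value of this class on $\dsk_*(1)$ is
\[
\pm\tilde\mu(\sph(\xi_j))=\pm(g_j-1)\,\tilde\mu(\sph(1))=\pm\delta_{ij}\eta.
\]
Hence $\gamma_j=\pm\zeta_j$, which proves (E3).
\end{proof}

\section{From coherent actions to solutions}
\label{sec:extraction}
Let $(X,h)$ be an instance encoding $S$, and let $X'$ be \emph{any} realization, which we may take to be a simplicial $G$-set. We do not assume that it is finite-dimensional, or that it has a fixed point. Our goal is to obtain a solution of $S$ over $\Fp$. We only use the Borel construction $Y=\mathrm{E}C\times_CX'$, which fits in a fiber sequence
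\[
X\longrightarrow Y\longrightarrow\B C.
\]

\subsection{Equivariant cohomology}
Let $t$ be a generator of $H^2(C;\Z)$. For a graded $\Z[t]$-module $V$, we write $\overline V=V/(t-1)V$, which is graded by parity. This functor is exact, because $t-1$ is injective on every graded module. For a $C$-module $V$, it turns $H^*(C;V)$ into the Tate cohomology $\hat H^0(C;V)\oplus\hat H^1(C;V)$.

We apply it to the Serre spectral sequence $H^i(C;H^j(X))\Rightarrow H^{i+j}(Y)$. The second page becomes an $\Fp$-algebra, graded by the fiber degree $j$ and by the parity of the total degree. By (E1) and (E2), its even and odd parts are respectively
\begin{equation}
\label{eq:page}
E\qquad\text{and}\qquad x_1E\oplus\dots\oplus x_nE\oplus H^{\od}(X;\Fp)
\end{equation}
where $x_1,\dots,x_n$ is a basis of $H^1(C;\pi^*)$, in fiber degree $2$, and each $x_iE$ is free of rank one over $E$. The product of two odd elements is zero, because $H^4(R_G)=0$ and for degree reasons.

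\begin{lemma}
The Serre spectral sequence of $Y$ degenerates at the second page.
\end{lemma}
\begin{proof}
The differentials land in the columns $i>0$, each of which injects into \eqref{eq:page}. It is thus enough to show that an odd derivation $d$ of \eqref{eq:page} which lowers the fiber degree is zero. Each $dx_i$ is a scalar, and $0=d(x_1x_2)=(dx_1)x_2-x_1(dx_2)$ gives $dx_1=0$. For any odd $v$, we then have $x_1\,dv=-d(x_1v)=0$ with $dv\in E$, so $dv=0$. For a generator $e\in\Gamma$, the element $de$ is a linear combination of the $x_i$. By (R1) and (R4), there is a generator $e'\neq e$ with $ee'=0$, and $(de)e'+e(de')=0$ forces $de=0$.
\end{proof}

The graded-commutative $\Fp$-algebra $\bK=\overline{H^*(Y)}$ thus has a finite increasing filtration $\Fil_j$ by fiber degree, with associated graded algebra \eqref{eq:page}. Degeneration also has the following consequences.
\begin{enumerate}[(a)]
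\item A class of $H^k(Y)$ which vanishes in $\bK$ and on the fiber $X$ is zero.
\item Every $C$-invariant class of $X$ extends to $Y$, and every element of $\Fil_k$ of the same parity as $k$ comes from $H^k(Y)$.
\end{enumerate}
We regard the $x_i$ as elements of $H^3(Y)=H^1(C;\pi^*)$, and we extend $\mu$ and the generators to classes on $Y$. Put $\bE=\bK^{\ev}$. By Lemma~\ref{lem:rigid}, after adding multiples of $t^2$ to the generators, we may assume that \emph{the relations hold in $\bE$}. By \eqref{eq:page}, we have an exact sequence of $\bE$-modules
\begin{equation}
\label{eq:M}
0\longrightarrow\bE^n\xrightarrow{\ (e_i)\mapsto\sum x_ie_i\ }\bK^{\od}\longrightarrow\bM\longrightarrow0
\end{equation}
where $\bM$ is filtered with associated graded module $H^{\od}(X;\Fp)$. In particular, the elements listed in (E2) form a basis of $\bM$.

\subsection{A twisting cochain}
Let $\cA$ be the algebra of normalized integral cochains of $Y$. The next lemma is where all the levels of coherence of the action are used.

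\begin{lemma}
\label{lem:twisting}
There are cochains $\tau_w\in\cA^{2|w|+1}$, indexed by the nonempty words in $\xi_1,\dots,\xi_n$, such that $\tau_i:=\tau_{\xi_i}$ represents $x_i$ and
\[
d\tau_w+\sum_{w=w'w''}\tau_{w'}\tau_{w''}=0
\]
where the sum is over the factorizations into two nonempty words.
\end{lemma}
\begin{proof}
We construct the $\tau_w$ by induction on length, as cochains vanishing on the fiber. In length one this is possible because $H^3(X)=0$. Suppose that they are defined in lengths less than $\ell\geq2$. Put $\tau=\sum_{|w|<\ell}\tau_ww$, where words commute with cochains, and let $\Omega=d\tau+\tau^2$. Then $\Omega$ has no terms of length less than $\ell$, and
\[
d\Omega=\Omega\tau-\tau\Omega.
\]
In length $\ell$, this says that the coefficients $\Omega_w$ with $|w|=\ell$ are cocycles. They have even degree, so that $o=\sum_{|w|=\ell}[\Omega_w]w$ is a homogeneous polynomial with coefficients in $\bE$. In length $\ell+1$, the same identity gives $\sum_ix_i(o\,\xi_i-\xi_io)=0$. By \eqref{eq:M}, $o$ commutes with each $\xi_i$. A homogeneous polynomial of degree $\ell$ which commutes with $\xi_i$ is a multiple of $\xi_i^\ell$, and $n\geq2$, so $o=0$.

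By (a), each $\Omega_w$ is a coboundary on $Y$. By (b), the map $H^{\od}(Y)\to H^{\od}(X)$ is onto, so that $H^{\ev}(Y,X)\to H^{\ev}(Y)$ is injective. We can thus write $\Omega_w=-d\tau_w$ with $\tau_w$ vanishing on the fiber.
\end{proof}

\subsection{Twisted cohomology}
Let $D$ be the free abelian group on all words, with $w$ in degree $2|w|$. By Lemma~\ref{lem:twisting}, we get a differential on $\cA\otimes D$ by setting
\[
\partial(v\otimes w)=dv\otimes w+\sum_{w=w'w'',\ w''\neq1}\tau_{w''}v\otimes w'.
\]
This complex is a right differential $\cA$-module, through multiplication on the first factor. It also has endomorphisms $\sigma_1,\dots,\sigma_n$, which commute with $\partial$ and with the module structure: $\sigma_i$ removes the first letter of a word if this letter is $\xi_i$, and sends all other words to zero.

Let $\bH=\overline{H^*(\cA\otimes D)}$. It is a $\bK$-module, and each of its elements is killed by all sufficiently long composites of the $\sigma_i$. The map $\sigma=(\sigma_i):\cA\otimes D\to(\cA\otimes D)^n$ is onto with kernel $\cA\otimes1$, which gives a periodic exact sequence
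\[
\bE\xrightarrow{\ \chi\ }\bH^{\ev}\xrightarrow{\ \sigma\ }(\bH^{\ev})^n\xrightarrow{\ \delta\ }\bK^{\od}\xrightarrow{\ \chi\ }\bH^{\od}\xrightarrow{\ \sigma\ }(\bH^{\od})^n\xrightarrow{\ \delta\ }\bE.
\]
By the definition of $\partial$, we have $\delta(\chi v_1,\dots,\chi v_n)=\sum_ix_iv_i$.

\begin{lemma}
\label{lem:twisted}
The map $\chi$ induces an exact sequence
\[
0\longrightarrow\bM\longrightarrow\bH^{\od}\xrightarrow{\ \sigma\ }(\bH^{\od})^n\longrightarrow0.
\]
Moreover, $x_i\bK^{\od}=0$ for all $i$.
\end{lemma}
\begin{proof}
If $e\in\bE$ and $\chi e=0$, then $x_1e=0$, so $e=0$ by \eqref{eq:M}. Hence $\delta$ vanishes on $(\bH^{\od})^n$. This proves that $\sigma$ is onto, and also the last claim.

We next show that $\chi:\bE\to\bH^{\ev}$ is onto. Suppose that $v\in\bH^{\ev}$ is killed by all composites of $\ell$ maps $\sigma_i$. By induction on $\ell$, we have $\sigma_iv=\chi e_i$ for some $e_i\in\bE$. Then $\sum x_ie_i=\delta\sigma v=0$, so all the $e_i$ vanish. Thus $\sigma v=0$, and $v$ is in the image of $\chi$. It follows that the kernel of $\chi$ on $\bK^{\od}$ is $\sum x_i\bE$, as required.
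\end{proof}

By this lemma, we can choose elements $m_w\in\bH^{\od}$, depending linearly on $m\in\bM$, such that $m_1=m$ and $\sigma_i(m_{\xi_kw})=\delta_{ik}m_w$. The map $m\otimes w\mapsto m_w$ is an isomorphism $\bM\otimes D\to\bH^{\od}$. Indeed, by the lemma and induction on $\ell$, it identifies the span of the words of length less than $\ell$ with the elements killed by all composites of $\ell$ maps $\sigma_i$.

For $e\in\bE$, let $\rho_w(e)m\in\bM$ be the component of $e\cdot m_w$ on the empty word. Since $e$ commutes with the $\sigma_i$, we have
\begin{equation}
\label{eq:rho}
e\cdot m_w=\sum_{w=w'w''}\big(\rho_{w''}(e)m\big)_{w'}
\end{equation}
where the factors may now be empty. Applying this twice gives $\rho_w(ee')=\sum_{w=w'w''}\rho_{w'}(e)\rho_{w''}(e')$. Writing $\Lambda=\ser{\Fp}$, we thus obtain an action of $\bE$ on the free right $\Lambda$-module $\bM\otimes\Lambda$:
\begin{equation}
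\label{eq:action}
e\cdot(m\otimes\lambda)=\sum_w\rho_w(e)m\otimes w\lambda.
\end{equation}
Modulo the variables $\xi_i$, it is the original action on $\bM$.

\subsection{The equations}
We write $\mu$ for $\mu\otimes1$ and use the action \eqref{eq:action}. The elements $\mu,a_0\mu,b_0\mu,\dots,b_s\mu,b_0a_0\mu$ reduce to a basis of $\bM$, so they form a basis of $\bM\otimes\Lambda$. We \emph{define} $y_j\in\Lambda$ by the expansion
\begin{equation}
\label{eq:y}
a_j\mu=\mu\,\kappa_j+(a_0\mu)\,y_j+\sum_k(b_k\mu)\,\lambda_{jk}+(b_0a_0\mu)\,\lambda_j.
\end{equation}
In particular, $y_0=1$.

\begin{lemma}
\label{lem:equations}
The $y_j$ satisfy the equations of $S$. For $j\geq1$, all the coefficients in \eqref{eq:y} have zero constant term, and $a_j$ acts as zero on $\bM$.
\end{lemma}
\begin{proof}
By (E2), the vectors $a'_0b'_0\mu$ and $b'_0a_0\mu$ have nonzero reductions in $\bM$. Each of them therefore has an invertible coordinate, and is not killed by any nonzero element of $\Lambda$. Applying $a'_0b'_0$ to \eqref{eq:y} and using (R1), we get $(a'_0b'_0\mu)\kappa_j=0$, so $\kappa_j=0$. Applying $b'_i$ instead, we get $b'_ia_j\mu=(b'_ia_0\mu)y_j$. Together with (R2), this gives
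\[
b'_ia_j\mu=(b'_0a_i\mu)\,y_j=(b'_0a_0\mu)\,y_iy_j.
\]
The equations now follow from (R3).

For $j\geq1$, we have $a_j\mu=0$ in $H^*(X)$. The element $a_j\mu$ of $\bM$ thus has filtration less than $17$, and is a multiple of $\mu$. It is zero because $\kappa_j=0$. This proves the claim on constant terms. Finally, $a_j\bM=0$ because $\mu$ generates $\bM$ over the commutative ring $\bE$.
\end{proof}

\subsection{The linear terms}
So far, nothing prevents $y_1,\dots,y_s$ from being zero. This is excluded by (E3).

\begin{lemma}
\label{lem:linear}
Let $\ell_{ij}$ be the coefficient of $\xi_i$ in $y_j$. The matrix $(\ell_{ij})_{1\leq i,j\leq n}$ is invertible.
\end{lemma}
\begin{proof}
By \eqref{eq:rho}, \eqref{eq:y} and Lemma~\ref{lem:equations}, $\ell_{ij}$ is the coordinate on $a_0\mu$ of
\[
a_j\cdot\mu_{\xi_i}=\rho_{\xi_i}(a_j)\mu\in\bM.
\]
As $a_j\bM=0$, we may replace $\mu_{\xi_i}$ here by any element with the same image under $\sigma$. We first express this coordinate by a Massey product on the preimage $Y_2\subseteq Y$ of the $2$-skeleton $B_2$ of $\B C$. Since $X$ has no cohomology in two consecutive degrees, the spectral sequence of $Y_2\to B_2$ degenerates, with coefficients in $\Z$ or in $\pi$. In particular,
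\[
H^{14}(Y_2)=H^{16}(Y_2)=0,\qquad H^{15}(Y_2)=H^2(B_2)\mu,\qquad H^{17}(Y_2)=H^{17}(X).
\]

Choose cocycles $m\in\cA^{13}$ and $a\in\cA^4$ representing $\mu$ and $a_j$. By Lemma~\ref{lem:twisted} and (a), we have $\tau_im=-du$ for some cochain $u$. Then $m\otimes\xi_i+u\otimes1$ is a cocycle which we can use in place of $\mu_{\xi_i}$. Since $a_j\mu$ vanishes in $\bM$ and on $X$, (a) and (b) give
\[
ma=dv+\textstyle\sum_k\tau_ke_k
\]
for a cochain $v$ and cocycles $e_k\in\cA^{14}$. We can take the $e_k$ to vanish on $Y_2$, because $H^{14}(Y_2)=0$. Now
\[
(m\otimes\xi_i+u\otimes1)\,a-\partial\Big(v\otimes\xi_i+\sum_ke_k\otimes\xi_i\xi_k\Big)=\Big(ua-\tau_iv-\sum_k\tau_{\xi_i\xi_k}e_k\Big)\otimes1.
\]
The right-hand side defines a class in $H^{19}(Y)$ whose image in $\bM$ is $a_j\cdot\mu_{\xi_i}$. Its leading term, in $H^2(C;\Z)\otimes H^{17}(X)$, is detected by restriction to $Y_2$. This restriction is $[ua-\tau_iv]=\pm\langle x_i,\mu,a_j\rangle$, and the groups computed above show that the Massey product has no indeterminacy. So $\pm\ell_{ij}t$ is its coordinate on $a_0\mu$.

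We now compare it with $\gamma_j$. The identity of $\pi$ extends to a class $\iota\in H^2(Y_2;\pi)$. As $H^{15}(Y_2;\pi)=H^2(B_2;\pi)\mu$, we can subtract from $\iota$ a class coming from $B_2$ so that $\iota\mu=0$. We then have a Massey product
\[
\langle\iota,\mu,a_j\rangle\in H^{18}(Y_2;\pi)=H^1(C;\pi)\otimes H^{17}(X).
\]
The pullback of $Y_2$ to the loop $c$ is the mapping torus $T$ of $h(c)$, and $H^1(C;\pi)$ injects into $H^1(S^1;\pi)$. The coordinate of this product on $a_0\mu$ is therefore $\gamma_j$, whichever realization we started from.

Write $\theta_i$ for $x_i$ seen as an element of $H^1(C;\pi^*)$. On $Y_2$ we have $x_i=\pm\theta_i\iota$, and thus $\langle x_i,\mu,a_j\rangle=\pm\theta_i\langle\iota,\mu,a_j\rangle$. We obtain $\ell_{ij}t=\pm\theta_i\gamma_j$, with a sign which depends only on the degrees. We conclude by (E3), since the pairing \eqref{eq:tate} is perfect.
\end{proof}

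\subsection{The solution}
We can now collect the results of this section.

\begin{proposition}
\label{prop:extraction}
If an instance encoding $S$ is realizable, then $S$ has a solution over $\Fp$. If it has a computable realization, then $S$ has a solution over $\Fp$ with computable coefficients.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:linear}, the continuous endomorphism of $\Lambda$ sending $\xi_j$ to $y_j$, for $1\leq j\leq n$, is an automorphism. Its inverse preserves constant terms and equations with integer coefficients. By Lemma~\ref{lem:equations}, it sends $y_0,\dots,y_s$ to a solution.

Suppose that $X'$ is computable. We use the method of effective homology~\cite{rs}. Fix cycles representing a basis of $H_*(X')$; this is a finite amount of data. The cone of the resulting map $H_*(X')\to C_*(X')$ is acyclic, bounded below, and has a decidable basis. We can compute a contraction of it, one basis element at a time, by searching for bounding chains. Hence $C_*(X')$ is computably homotopy equivalent to its homology.

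The Eilenberg--Zilber maps are natural, so they give a computable equivalence between $C_*(Y)$ and $C_*(\mathrm{E}C)\otimes_{\Z C}C_*(X')$. The latter is $C_*(\B C)\otimes C_*(X')$, with its differential perturbed by a term which lowers the degree in $\B C$. By the perturbation lemma, $C_*(Y)$ is thus computably equivalent to a computable complex which is finitely generated in each degree. It follows that every class of $Y$ is represented by a computable cocycle, and that we can compute a primitive of any computable coboundary. The same holds relative to the fiber. The $\tau_w$ of Lemma~\ref{lem:twisting} can therefore be computed from $w$.

The twisting of $\cA\otimes D$ lowers the length of words, so the perturbation lemma applies once more. It shows that the elements of $\bH$ have finite descriptions, that equality between them is recursively enumerable, and that the $\sigma_i$ and the action of the generators are computable. The elements $m_w$ and the expansions \eqref{eq:rho} are known to exist, so we can find them by search. The remaining steps, solving \eqref{eq:y} and inverting an automorphism of $\Lambda$, are carried out degree by degree.
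\end{proof}

\section{Undecidability of coherence}
\label{sec:main}

\subsection{Cooke's problem}

\begin{theorem}
\label{thm:undecidable}
For every nontrivial finite group $G$, the realizable homotopy actions of $G$ on finite simply connected complexes of dimension at most $21$ do not form a recursively enumerable set. In particular, no algorithm decides whether such an action is realizable.
\end{theorem}
\begin{proof}
Take the presentation of Lemma~\ref{lem:post}. For any two words $u_0,u_1$, we claim that $u_0\not\sim u_1$ if and only if one of the systems of Lemma~\ref{lem:systems} is encoded by a realizable instance. The direct implication follows from part (i) of that lemma and Proposition~\ref{prop:construction}. The converse follows from Proposition~\ref{prop:extraction} and part (ii). Encoding is a recursively enumerable relation. If the realizable instances were recursively enumerable, so would be $\not\sim$, contradicting Lemma~\ref{lem:post}.
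\end{proof}

\begin{theorem}
\label{thm:noncomputable}
Every nontrivial finite group has a homotopy action on a finite simply connected complex of dimension $21$ which is realizable, but has no computable realization.
\end{theorem}
\begin{proof}
Take the words $u_0\not\sim u_1$ of Lemma~\ref{lem:post}. One of the corresponding systems has a solution over $\Z$, and is thus encoded by a realizable instance. By Proposition~\ref{prop:extraction} and Lemma~\ref{lem:systems}, a computable realization would give a computable function equal to $0$ on the class of $u_0$ and to $1$ on the class of $u_1$. There is no such function.
\end{proof}

\subsection{Consequence for homotopy type theory}

\begin{theorem}
\label{thm:hott}
Let $G$ be a nontrivial finite group. Consider homotopy type theory extended by a recursively enumerable set of axioms which hold in the simplicial model. There is a realizable instance $(X,h)$ for which this theory does not prove $\mathrm{Coh}(X,h)$.
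\end{theorem}
\begin{proof}
The instances for which $\mathrm{Coh}(X,h)$ is provable form a recursively enumerable set. By soundness, they are all realizable. By Theorem~\ref{thm:undecidable}, they cannot exhaust the realizable instances.
\end{proof}

The axioms may include excluded middle, choice and Whitehead's principle. The argument also applies to any extension of the syntax which has recursively enumerable derivations and is interpreted in simplicial sets.

\subsection{Approximations of the delooping}
Let $B^1\subseteq B^2\subseteq\cdots$ be a computable sequence of finite connected simplicial complexes whose union is a model of $\B G$, with $\pi_1(B^1)\to G$ onto. For $G=Q$, we can take triangulations of the higher hypercubical manifolds $K^n=S^{4n-1}/Q$.

A \emph{finite family} over $B^k$ is a finite complex covered by subcomplexes $Y_\sigma$, indexed by the simplices of $B^k$, such that $Y_\sigma\cap Y_{\sigma'}=Y_{\sigma\cap\sigma'}$, with $Y_\emptyset=\emptyset$, and such that $Y_v\subseteq Y_\sigma$ is an equivalence for each vertex $v$ of $\sigma$. It determines a fibration with fiber $Y_v$. Conversely, by attaching a mapping cylinder over each simplex in turn, any fibration whose fiber is a finite complex is represented by a finite family, which can be chosen to extend a given representative over a subcomplex. Finite families with fiber $X$ and monodromy $h$ are recursively enumerable.

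\begin{corollary}
There is no computable function $k(X,h)$ such that an instance is realizable as soon as it is the monodromy of a finite family over $B^{k(X,h)}$.
\end{corollary}
\begin{proof}
Such a function would make the realizable instances recursively enumerable.
\end{proof}

\begin{corollary}
There is a finite simply connected complex $X$ for which no algorithm decides, given $k$ and a finite family over $B^k$ with fiber $X$, whether this family extends to $\B G$.
\end{corollary}
\begin{proof}
Take $(X,h)$ from Theorem~\ref{thm:noncomputable}, and restrict a realization to a finite family over $B^1$. A finite family over $B^k$ which extends to $\B G$ is contained in a finite family over $B^{k+1}$ with the same property. With a decision procedure, we could find one by search, for each $k$ in turn. The union would be a computable complex with a computable principal $G$-covering, and the total space of this covering would be a computable realization of $h$.
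\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have shown that the higher coherences of an action of a finite group on a finite simply connected complex can express the word problem for monoids. Constructions such as that of the action of $Q$ on $S^3$ are thus not special cases of a complete method. Actions whose homotopy quotient is a finite complex, like the hypercubical manifold, have finite descriptions, but no recursively enumerable supply of descriptions reaches all realizable homotopy actions.

Several questions remain. The dimension $21$ was chosen to keep the relevant cohomology groups apart, and we do not know the smallest dimension in which the problem is undecidable, nor what happens for closed manifolds. The instance in Theorem~\ref{thm:hott} depends on the theory. We expect that the single instance of Theorem~\ref{thm:noncomputable} cannot be made coherent in any sound type theory with canonicity, but we have not proved this: it would require extracting a computable simplicial set from a closed term of type $\B G\to\Univ$.

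Finally, the delooping of the $3$-sphere now allows one to speak of coherent actions of $\mathrm{SU}(2)$ in type theory. It would be interesting to know whether the corresponding problem, that of extending a family of finite complexes from $S^4$ to $\B\mathrm{SU}(2)$, is also undecidable.

\end{document}
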